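\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\HS}{{\mathcal H}_{\rm S}}
\newcommand{\Ho}{{\mathcal H}_1}
\newcommand{\tH}{\widetilde{\mathcal H}_1}
\newcommand{\La}{\Lambda}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Def.}
\newtheorem{remark}{Remark}

\begin{document}

\title{Wave packet approach to the low density limit:\\
norm estimates at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum test particle with discrete spectrum is coupled to an ideal Bose
gas of small fugacity $\xi$, which need not be in equilibrium. The
interaction is any bounded operator that decays rapidly in the position of
the gas particle, for example a pair potential. Its strength is arbitrary,
and bound states, embedded eigenvalues and threshold resonances are allowed.
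We prove that the quantum stochastic equation $dU_t=dN_t(S-1)U_t$, where $S$
is the one-particle scattering operator, gives the state of the total system
in norm. On the kinetic time scale the error is $O(\xi^{1-\epsilon})$ for
every $\epsilon>0$. For an $N$-level system the error at time $t$ is
$O(\xi^{1-\epsilon}(1+\xi t))$, so the equation stays valid almost up to
$t=\xi^{-2}$. Under a condition on the Bohr frequencies, which is automatic
for $N$-level systems, the same bounds hold for the quantum linear Boltzmann
equation, and the exponent $1$ cannot be increased. The proof represents the
gas as a Poisson stream of wave packets whose energy widths are adapted to the
resonances of $S$.
\end{abstract}

\section{Introduction}

The exact dynamics of an open quantum system is usually replaced by a
Markovian equation which becomes correct in some scaling regime. To apply such
an equation one needs to know how large the error is and for how long it stays
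small. This paper gives such estimates in the low density regime. Here a test
particle is coupled, by an interaction of fixed strength, to an ideal gas of
small fugacity $\xi$. Collisions occur at a rate of order $\xi$, and the
{\it low density limit} describes times of order $1/\xi$.

D\"umcke~\cite{dumcke} proved that the reduced dynamics of an $N$-level system
converges in this limit to a quantum dynamical semigroup. He summed a
perturbation series for the BBGKY hierarchy, under hypotheses that make the
series converge. For the total system, and for interactions built from two
form factors, Accardi and Lu~\cite{AL} and Rudnicki, Alicki and
Sadowski~\cite{ras} found the limit of the matrix elements of the evolution
operator between collective vectors. It is governed by a quantum Poisson
process~\cite{HP,FM}. The white noise method of Accardi, Pechen and
Volovich~\cite{APV} led Pechen~\cite{p04,p05} to the equation
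\begin{equation}\label{qsde}
dU_t=dN_t(S-1)U_t,\qquad U_0=1,
\end{equation}
in which $N_t$ is the quantum number process and $S$ describes scattering of
one gas particle on the test particle.

In Refs.~\cite{p04,p05} equation~(\ref{qsde}) is obtained from the convergence
of time-ordered correlators, that is, term by term in the iterated series. The
limiting functional on the noise algebra is not positive, and the operators
which are inverted in the formula for $S$ are assumed to be invertible at
every energy. Later work found the limit of the unordered
correlators~\cite{p06} and compared the limiting generator with collision
models~\cite{FSP}. More is known in the weak coupling regime, where one has
convergence of the total dynamics in a stronger sense~\cite{DD}, error bounds
for all times~\cite{merkli}, and limit theorems that include number
operators~\cite{gough,reese}. Those results concern a different scaling. For
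the low density limit we know of no earlier norm estimate for the total state,
no rate of convergence, and no result beyond the kinetic time.

We show that~(\ref{qsde}), with a coherent vector as input and followed by an
explicit channel from the noise to the gas, reproduces the exact state of the
test particle and the gas on $[0,T]$ with a norm error of at most
\begin{equation}\label{rate}
C_\epsilon\,\xi^{1-\epsilon}(1+\xi T).
\end{equation}
This holds for $T\le\xi^{-2}$ if the test particle has finitely many levels,
and for $T=O(1/\xi)$ otherwise. The interaction need not be small or of finite
rank, and no condition is put on the spectrum of the interacting two-body
Hamiltonian. In particular, for a confined test particle we treat the pair
potential which Ref.~\cite{p05} starts from and then replaces by a model with
two form factors.

The idea is to write the gas as a random stream of wave packets and to show
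that, with high probability, they scatter one at a time. The picture itself is
well known. Thermal states are written as mixtures of symmetrized packets in
Ref.~\cite{CBS}. Collisional dynamics is derived from packets that are
{\it assumed} to scatter independently in Refs.~\cite{HS,JEPB}, and
Ref.~\cite{JEPB} observes that packets narrow in energy decouple different
Bohr frequencies. The obstacle to a proof is that a resonance can hold a
packet for a very long time. We show that $S$ is piecewise close to a rational
function of the energy, of controlled degree. This lets us choose packets
whose collision time is essentially the inverse of their energy width. Since
the arrival rate is proportional to the width, long collisions are
correspondingly rare.

The main results are the regularity estimate for the $S$-matrix
(Theorem~\ref{thS}), the norm estimate for the total dynamics
(Theorem~\ref{thmain}), and the upper and lower bounds for the error of the
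Boltzmann equation (Theorems~\ref{thB} and~\ref{thlow}). We do not treat Fermi
gases or a test particle moving in the whole space.

Section~\ref{s2} defines the model. Section~\ref{s3} deals with one gas
particle and constructs the packets. Section~\ref{s4} derives the stochastic
and Boltzmann equations. The Appendix contains the thermodynamic limit.

\section{Confined Test Particle in an Ideal Bose Gas}\label{s2}

A gas particle has Hilbert space $\Ho=L^2(\mathbb R^3)$ and Hamiltonian
$H_1=-\Delta$. The test particle has Hilbert space $\HS$ and Hamiltonian
$H_{\rm S}=\sum_nE_nP_n$, with distinct eigenvalues $E_n\ge0$. On
$\HS\otimes\Ho$ put $H_0=H_{\rm S}+H_1$ and $H=H_0+V$. The gas is in the gauge
invariant Gaussian state with one-particle density
$n_\xi=\xi L(1-\xi L)^{-1}$. We assume the following.
\begin{itemize}
\item[(A1)] The number of eigenvalues of $H_{\rm S}$ in $[0,E]$, counted with
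multiplicity, is at most $C(1+E)^\kappa$ for some $C,\kappa\ge0$.
\item[(A2)] $V=wvw$, where $v=v^*$ acts in $\HS\otimes\Ho$ and $\|v\|\le b$
for some $b\ge1$. Here $w$ is multiplication in $\Ho$ by a function
$0\le w(x)\le1$ which decays faster than any power of $|x|$.
\item[(A3)] $L$ is multiplication in momentum space by $\ell(k)^2$, where
$\ell$ is a real Schwartz function.
\end{itemize}
The Gibbs state has $\ell(k)=e^{-\beta k^2/2}$. Conditions (A1) and (A2) hold
for a particle in a bounded box with $V=U(\hat Q-x)$, where $U$ is any bounded
rapidly decaying potential. Condition (A2) also holds for the interaction
$V=D\otimes|g_0\rangle\langle g_1|+{\rm h.c.}$ of Ref.~\cite{p05} with
Schwartz form factors: take $w$ proportional to $(|g_0|+|g_1|)^{1/2}$.

Put $V(t)=e^{itH_0}Ve^{-itH_0}$ and $w_t=we^{-itH_1}$, so that
\begin{equation}\label{Vw}
\|V(t)\Phi\|\le b\|w_t\Phi\|.
\end{equation}
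The total system has Hilbert space $\HS\otimes\Gamma(\Ho)$, where $\Gamma$
denotes the symmetric Fock space. Its evolution operator in the interaction
representation solves
\[
i\,\partial_tU(t)=H_{\rm int}(t)U(t),\qquad U(0)=1,
\]
where $H_{\rm int}(t)=\sum_{i=1}^nV_i(t)$ on the $n$-particle sector. The
index $i$ shows on which gas particle an operator acts.

Let $W(g)=\exp(A^+(g)-A(g))$ be the Weyl operators and
$\Psi(g)=W(g)\Psi(0)$ the coherent vectors, $\Psi(0)$ being the vacuum. The
algebra of observables $\mathcal A$ is the closed linear span of the operators
$X\otimes W(g)$ with $X\in B(\HS)$ and $g\in\Ho$. For a trace class operator
$m\ge0$, the Gaussian state with one-particle density $m$ has the density
matrix
\begin{equation}\label{gauss}
\sigma_m=\mathbb E_m\pr{\Psi(\zeta)}=\det(1-K)\,\Gamma(K),\qquad
K=m(1+m)^{-1}.
\end{equation}
Here $\mathbb E_m$ is the average over a complex Gaussian vector $\zeta$ with
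covariance $m$ (Glauber's representation~\cite{glauber}), and
$\Gamma(K)=\bigoplus_nK^{\otimes n}$. For a unit vector $\psi\in\HS$ put
\[
\varphi^m_t(Z)=\Tr\bigl[U(t)(\pr\psi\otimes\sigma_m)U(t)^*Z\bigr],\qquad
Z\in\mathcal A.
\]
For any bounded $m\ge0$ define
\[
\mathcal N_m(X\otimes W(g))=e^{-\langle g,mg\rangle}X\otimes W(g).
\]
If $m$ is trace class, then
$\mathcal N_m(Z)=\mathbb E_mW(\zeta)^*ZW(\zeta)$. By taking limits,
$\mathcal N_m$ is always unital and completely positive. It superimposes a
free gas of density $m$ on a given state.

\begin{lemma}\label{ltd}
Let $0\le m_j\le n_\xi$ be trace class operators which converge strongly to
$n_\xi$. Then $\varphi_t(Z)=\lim_j\varphi^{m_j}_t(Z)$ exists for all
$Z\in\mathcal A$ and does not depend on the sequence. If $0\le m\le n_\xi$ is
trace class and $\eta^2=\sup_{0\le s\le t}\Tr w_s(n_\xi-m)w_s^*$, then
\begin{equation}\label{spect}
|\varphi_t(Z)-\varphi^m_t(\mathcal N_{n_\xi-m}(Z))|
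\le2bt\bigl(2\eta\sqrt{1+\Tr m}+\eta^2\bigr)\|Z\|.
\end{equation}
\end{lemma}
The proof is in the Appendix. We take $\varphi_t$ as the exact state of the
test particle and the infinite gas. The reduced density matrix is defined by
$\Tr\rho(t)X=\varphi_t(X\otimes1)$.

\begin{definition}
Fix $E_*,T_*>0$. A time $T\ge0$ and a unit vector $\psi$ are {\rm admissible}
if either
\begin{itemize}
\item[(a)] $\dim\HS<\infty$ and $T\le\xi^{-2}$, or
\item[(b)] $T\le T_*/\xi$ and $\psi$ lies in the spectral subspace
$H_{\rm S}\le E_*$.
\end{itemize}
\end{definition}
Our upper bounds extend to mixtures of such vectors by convexity.

\section{Wave Packets Adapted to the $S$-Matrix}\label{s3}

We use a large parameter $\La=\xi^{-\epsilon_0}$ and a large integer $q$. The
letter $c$ denotes exponents that depend {\it only on $\kappa$}. They may
change from line to line, and finitely many of them occur. We write
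$x\lesssim y$ for $x\le Cy$, where $C$ may depend on
$H_{\rm S},w,b,\ell,E_*,T_*,\epsilon_0,q$ and on orders of derivatives, but not
on $\xi,T,t,\psi$ or $v$. Given $0<\epsilon<1$, we first choose $\epsilon_0$
and then $q\ge2$ so that, for all these exponents,
\begin{equation}\label{param}
\La^{c+3}\le\xi^{-\epsilon},\qquad \La^{c-q}\le\xi^{11}.
\end{equation}
After that $\xi$ is taken small enough. The Hilbert--Schmidt norm is
$\|\cdot\|_2$.

\subsection{Energy and Time Representations}

Let $\mathcal K=L^2(\mathbb S^2)$. The formula
$f(E,\theta)=2^{-1/2}E^{1/4}(\mathcal Ff)(\sqrt E\theta)$, with $\mathcal F$
the Fourier transform, identifies $\Ho$ with $L^2(\mathbb R_+;\mathcal K)$. We
embed this space in $\tH=L^2(\mathbb R;\mathcal K)$, where $H_1$ is
multiplication by $E$. The operators $w$ and $V$ are extended by zero to
negative energies. The {\it time representation} of $f\in\tH$ is
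\[
\check f(s)=(2\pi)^{-1/2}\int e^{-isE}f(E)\,dE.
\]
Let $\Theta(J)$ be the projection which restricts $\check f$ to the interval
$J$.

Define $\gamma(E):\Ho\to\mathcal K$ by $\gamma(E)f=(wf)(E)$. It vanishes for
$E<0$, and for $E>0$ its kernel is a constant times
$E^{1/4}e^{-i\sqrt E\theta\cdot x}w(x)$. Let $\ell_E$ be multiplication by
$\ell(\sqrt E\theta)$ in $\mathcal K$. Differentiating the kernel gives, for
all integers $a,j\ge0$,
\begin{equation}\label{gam}
\bigl\|(1-\Delta_\theta)^a\partial_E^j(\ell_E\gamma(E))\bigr\|_2
\lesssim E^{1/4-j}(1+E)^{-a}.
\end{equation}

The unitary map $\Phi\mapsto\hat\Phi$, $\hat\Phi(E)=\sum_nP_n\Phi(E-E_n)$, on
$\HS\otimes\tH$ turns $H_0$ into multiplication by $E$. With
$\hat\gamma(E)=\sum_nP_n\otimes\gamma(E-E_n)$ we have
\begin{equation}\label{FT}
\begin{split}
e^{-isH_{\rm S}}\check\Phi(s)&=(2\pi)^{-1/2}\int e^{-isE}\hat\Phi(E)\,dE,\\
e^{-isH_{\rm S}}w_s\Phi&=\int e^{-isE}\hat\gamma(E)^*\hat\Phi(E)\,dE.
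\end{split}
\end{equation}

Put $G(z)=w(H_0-z)^{-1}w=\sum_nP_n\otimes G_1(\sqrt{z-E_n})$, where $G_1(k)$
has the kernel $w(x)w(y)e^{ik|x-y|}/(4\pi|x-y|)$. The operator $G_1(k)$ and
each of its derivatives are bounded in Hilbert--Schmidt norm, uniformly for
${\rm Im}\,k\ge0$. So $G$ extends continuously from the upper half plane to
the real axis. With $d(E)=\min\{1,\inf_n|E-E_n|\}$ we get
\begin{equation}\label{Gder}
\begin{gathered}
\|\partial^jG(E)\|\lesssim d(E)^{-j},\qquad
\|\partial^j\hat\gamma(E)\|\lesssim(1+|E|)^{1/4}d(E)^{-j},\\
\|G(E+i\eta)-G(E)\|\lesssim\eta\,d(E)^{-1/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lM}
For every $\mu\ge1$ there is an orthogonal projection $\Pi$ in
$\HS\otimes\Ho$, of rank $1\le r\lesssim\mu^{\kappa+1}$, such that
$b\|\Pi^\perp G(z)\|\le1/2$ for $0\le{\rm Re}\,z\le\mu$,
$0\le{\rm Im}\,z\le1$. Put
\[
v_1=v(1+\Pi^\perp Gv)^{-1},\qquad
M=\Pi(1+Gv_1)\Pi\quad\text{on }{\rm Ran}\,\Pi.
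\]
Then $1+Gv$ is invertible exactly when $M$ is. For every $R>0$, the set of
$E\in(0,\mu)$ at which $M(E)$ is singular or $\|M(E)^{-1}\|\ge R$ has measure
$\lesssim\mu^{\kappa+1}R^{-1/3}$. The constants do not depend on $\mu$ or $R$.
\end{lemma}

\begin{proof}
The blocks of $G(z)$ with $E_n>\mu+2b$ have norm at most $1/(2b)$. In the
other blocks $|k|\lesssim\mu^{1/2}$. Since $G_1$ is Lipschitz, its values in
this region lie within $1/(4b)$ of its values at $\lesssim\mu$ points. By the
Hilbert--Schmidt bound, each of the latter lies within $1/(4b)$ of an operator
of rank $\lesssim1$. Let $\Pi_1$ project onto the sum of the ranges of these
operators, and take $\Pi=\sum_{E_n\le\mu+2b}P_n\otimes\Pi_1$ (or any rank one
projection, if this is zero).

We have
\begin{equation}\label{fact}
1+Gv=(1+\Pi Gv_1)(1+\Pi^\perp Gv).
\end{equation}
The second factor is invertible. The first is block triangular with diagonal
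blocks $M$ and $1$. This proves the claim on invertibility and gives
$M^{-1}=\Pi(1+Gv)^{-1}\Pi$. For ${\rm Im}\,z>0$ the resolvent identity reads
$(1+G(z)v)^{-1}=1-w(H-z)^{-1}wv$. Hence, by the spectral theorem for $H$,
\[
\int_0^\mu\|M(E+i\eta)^{-1}-\Pi\|_2^2\,dE
\le\frac\pi\eta\|wv\Pi\|_2^2\le\frac{\pi rb^2}\eta,\qquad 0<\eta\le1.
\]
So $\|M(E+i\eta)^{-1}\|\le2\eta^{-3/4}$ outside a set of measure
$\pi rb^2\eta^{1/2}$. Outside a further set of measure
$\lesssim\mu^\kappa\eta^{1/4}$ we have $d(E)\ge\eta^{1/4}$, and then
$\|M(E+i\eta)-M(E)\|\lesssim\eta^{7/8}$ by~(\ref{Gder}). If $\eta$ is smaller
than a constant depending on $w$ and $b$, the two bounds give
$\|M(E)^{-1}\|<4\eta^{-3/4}$. This proves the estimate for large
$R=4\eta^{-3/4}$. For bounded $R$ it is trivial.
\end{proof}

Thus $1+G(E)v$ is invertible on an open set of full measure in $\mathbb R_+$,
and both $G(z)$ and $w(H-z)^{-1}w=(1+G(z)v)^{-1}G(z)$ extend continuously to
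this set. Under these conditions smooth scattering theory
(\cite{RS}, Sec.~XIII.7, and \cite{yafaev}, Chaps.~4 and~5) gives the
following. The strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and have the same
range. The operator $S=\Omega_+^*\Omega_-$ is unitary, and it acts on
$\hat\Phi$ as multiplication by the unitary operators
\begin{equation}\label{Smat}
S(E)=1-2\pi i\,\hat\gamma(E)\,v(1+G(E)v)^{-1}\hat\gamma(E)^*
\end{equation}
in $\HS\otimes\mathcal K$.

\subsection{Regularity of the $S$-Matrix}

From now on $\lambda=\La^5$ and $\mu=2\lambda$.

\begin{theorem}\label{thS}
There are $\lesssim\La^c$ disjoint open intervals $I\subset(0,\mu)$ with the
following properties. Each has length at most $\La^{-1}\mu^{-\kappa}$ and
contains no $E_n$. Together they cover $(0,\mu)$ up to a set of measure
$\lesssim\La^{c-q}$. Finally,
\begin{equation}\label{Sder}
\|\partial^jS(E)\|\lesssim
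\Bigl(\frac{\La^{c_0}}{{\rm dist}(E,\partial I)}\Bigr)^j,
\qquad E\in I,\quad0\le j\le q,
\end{equation}
where $c_0\ge0$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
By~(\ref{fact}), (\ref{Smat}) and the identity
$(1+\Pi Gv_1)^{-1}=1-M^{-1}\Pi Gv_1$, we have $S=X_0+X_1M^{-1}X_2$, where
\[
X_0=1-2\pi i\hat\gamma v_1\hat\gamma^*,\qquad
X_1=2\pi i\hat\gamma v_1\Pi,\qquad X_2=\Pi Gv_1\hat\gamma^*.
\]
By~(\ref{Gder}), the $j$-th derivatives of $X_0,X_1,X_2,M$ are
$\lesssim\mu^{1/2}d(E)^{-j}$.

Discard the set where $d(E)\le\La^{-q}$, which has measure
$\lesssim\La^{c-q}$. Using dyadic shells around the $E_n$, divide the rest of
$(0,\mu)$ into $\lesssim\La^c$ intervals $J$ with
$|J|\le\La^{-1}\mu^{-\kappa}\inf_Jd$. Fix one $J$ and parametrize it affinely
by $y\in(0,1)$. In this variable the $j$-th derivatives of the four functions
are $\lesssim\mu^{1/2}\La^{-j}$. Let $\tilde X_i,\tilde M$ be their Taylor
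polynomials of degree $p\ge q$ at $y=1/2$. The errors are
$\lesssim\mu^{1/2}\La^{-p}$ in the $C^q$ norm. Put
\[
\tilde S=\tilde X_0+\tilde X_1\tilde M^{-1}\tilde X_2,\qquad
h=\det\tilde M,\qquad D=p(r+1).
\]
Both $h$ and $h\tilde S$ are polynomials of degree at most $D$.

Let $R=\La^{3q}$. Let $O$ be the set of $y$ at which $\tilde M$ is invertible
and $\|\tilde M^{-1}\|_2<R$, with the real parts of the zeros of $h$ removed.
(If $h\equiv0$, then $O$ is empty.) The condition on $\tilde M$ is the
polynomial inequality $\|{\rm adj}\,\tilde M\|_2^2<R^2|h|^2$, of degree at
most $2D$. So $O$ has at most $3D+1$ components. The intervals $I$ are these
components, taken over all $J$.

We now fix $p$, depending only on $q$ and $\kappa$, so large that two things
hold for small $\xi$. First, $\|M-\tilde M\|\le1/(2R)$. Then $\|M^{-1}\|\le2R$
on $O$. Outside $O$, apart from finitely many points, the least singular value
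of $M$ is at most $2\sqrt r/R$. By Lemma~\ref{lM}, the energies lost in this
way have total measure $\lesssim\La^{c-q}$. Second,
\begin{equation}\label{SS}
\|\partial_y^j(S-\tilde S)\|\le1\quad\text{on }O,\qquad0\le j\le q.
\end{equation}
This can be arranged because, by the Leibniz rule, the left side is
$\lesssim\La^{-p}$ times a power of $\mu R$ that depends only on $q$. Since
$S$ is unitary, (\ref{SS}) gives $\|\tilde S\|\le2$ on $O$.

Let $y\in O$ have distance $\varrho$ from the ends of its component. Every
zero of $h$ is at distance at least $\varrho$ from $y$. Factorizing $h$, we get
\[
\tfrac12\le|h(z)/h(y)|\le2\qquad\text{for complex $z$ with }
|z-y|\le\varrho/(2D).
\]
Hence $\|h\tilde S\|\le4|h(y)|$ on the real diameter of this disc. By
Bernstein's inequality, a polynomial of degree at most $D$ which is bounded by
$1$ on $[-1,1]$ is bounded at $z\in\mathbb C$ by
$(|z|+\sqrt{1+|z|^2})^D\le e^{D|z|}$. Applying it to the matrix elements of
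$h\tilde S$ gives $\|\tilde S(z)\|\le8e$ for $|z-y|\le\varrho/(2D^2)$. By
Cauchy's estimate,
\[
\|\partial_y^j\tilde S(y)\|\le8e\,j!\,(2D^2/\varrho)^j.
\]
Together with~(\ref{SS}) and $D\lesssim\mu^{\kappa+1}$ this
proves~(\ref{Sder}), with $c_0=10(\kappa+1)$.
\end{proof}

\subsection{The Packets}

Let $\mathcal G$ be the set of $E\in(0,\La)$ such that $E+E_n$ lies in one of
the intervals $I$ for every $E_n\le\lambda$. It has $\lesssim\La^c$
components, and its complement in $(0,\La)$ has measure $\lesssim\La^{c-q}$.
Fix a real $\vartheta\in C_c^\infty(-1,1)$ with
$\sum_{i\in\mathbb Z}\vartheta(y-i)^2=1$. On each component $(E_-,E_+)$
consider the functions and widths
\[
\chi(E)=\vartheta\Bigl(\log\frac{E-E_-}{E_+-E}-i\Bigr),\qquad
\delta=(E_+-E_-)e^{-|i|},\qquad i\in\mathbb Z.
\]
On the support of $\chi$ the distance to $\{E_-,E_+\}$ is comparable to
$\delta$, and $|\partial^j\chi|\lesssim\delta^{-j}$. We keep the functions
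with $\delta\ge\La^{-q}$. There are $\lesssim\La^c$ of them. The sum
$\chi_*^2$ of their squares is at most $1$, and it equals $1$ on $(0,\La)$
outside a set of measure $\lesssim\La^{c-q}$.

Let $Y$ run over an orthonormal basis of spherical harmonics, and put
$f_Y(E)=(2\pi)^{-1/2}\ell_EY$ for $E>0$.

\begin{definition}
The {\rm packets} are the nonzero vectors $f_\nu=\chi f_Y$, where
$\nu=(\chi,Y)$ and $\deg Y\le\La$. Let $\delta_\nu$ be the width of $\chi$ and
$\tau_\nu=\La^{c_0+1}/\delta_\nu$. The packet with arrival time $s$ is
$f_{\nu,s}=e^{isH_1}f_\nu$, and its {\rm window} is
$[s-\tau_\nu,s+\tau_\nu]$.
\end{definition}

There are $\lesssim\La^c$ packets, and $\|f_\nu\|^2\lesssim\delta_\nu$. Also
$\|f_Y\|\lesssim1$. Therefore
\begin{equation}\label{alpha}
\alpha_0:=\sum_\nu\|f_\nu\|^2\lesssim\La^2,\qquad
\alpha_1:=\sum_\nu\tau_\nu\|f_\nu\|^2\lesssim\La^c.
\end{equation}
The second bound holds although some $\tau_\nu$ may be far larger than
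$\xi^{-2}$. It is the source of the rate~(\ref{rate}).

\begin{lemma}\label{lres}
One has $L=\sum_\nu\int_{\mathbb R}\pr{f_{\nu,s}}\,ds+L'$, where $L'\ge0$
commutes with $H_1$ and
$\Tr w(1-\xi L)^{-1}L'(1-\xi L)^{-1}w\le\xi^{10}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\int\pr{f_{\nu,s}}ds$ is multiplication by
$2\pi\pr{f_\nu(E)}$. So $L'$ is multiplication by
$\ell_E(1-\chi_*^2Q)\ell_E$, where $Q$ projects onto the harmonics of degree
at most $\La$. With $\ell'=\ell/(1-\xi\ell^2)$, the trace is at most
\[
\int_0^\infty\Bigl((1-\chi_*^2)\|\ell'_E\gamma(E)\|_2^2
+\|Q^\perp\ell'_E\gamma(E)\|_2^2\Bigr)dE\lesssim\La^{c-q}.
\]
Here we used~(\ref{gam}), which holds for $\ell'$ uniformly in small $\xi$.
\end{proof}

Let $\mathcal H_\lambda\subset\HS$ be the spectral subspace
$H_{\rm S}\le\lambda$, and let
$u(t'',t')=e^{it''H_0}e^{-i(t''-t')H}e^{-it'H_0}$ be the two-body propagator.

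\begin{lemma}\label{lone}
Let $\psi'$ be a unit vector in the tensor product of $\mathcal H_\lambda$
with any auxiliary Hilbert space, and let $J$ be the window of $f_{\nu,s}$.
Let $\Phi$ be one of the vectors
\[
\psi'\otimes f_{\nu,s},\qquad\psi'\otimes(1-\xi L)^{-1}f_{\nu,s},\qquad
S(\psi'\otimes f_{\nu,s}).
\]
Then
\begin{equation}\label{loc}
\|(1-\Theta(J))\Phi\|+\sup_{t\notin J}\|w_t\Phi\|
+\int_{t\notin J}\|w_t\Phi\|\,dt\le\xi^{10}.
\end{equation}
Moreover, if $J\subset[t',t'']$, then
\begin{equation}\label{one}
\|(u(t'',t')-S)(\psi'\otimes f_{\nu,s})\|\le2b\,\xi^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ commutes with $H_0$, we may take $s=0$. At the cost of a factor
$\lesssim\La^c$ we may also take $\psi'=P_n\psi'$. Then $\hat\Phi$ is
supported in $E_n+{\rm supp}\,\chi$. This set has length
$\lesssim\delta_\nu$ and lies in one interval $I$, at distance
$\gtrsim\delta_\nu$ from $\partial I$. By~(\ref{Gder}) and~(\ref{Sder}), the
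$q$-th derivatives of $\hat\Phi$ and $\hat\gamma^*\hat\Phi$ are
$\lesssim\mu^{1/4}(\La^{c_0}/\delta_\nu)^q$. Integrating by parts $q$ times
in~(\ref{FT}), we obtain
\[
\|\check\Phi(t)\|+\|w_t\Phi\|\lesssim
\La^{c-q}\delta_\nu(\tau_\nu/|t|)^2,\qquad|t|\ge\tau_\nu.
\]
As $\delta_\nu\le1$ and $\delta_\nu\tau_\nu=\La^{c_0+1}$, this
and~(\ref{param}) give~(\ref{loc}).

Now let $\Phi=\psi'\otimes f_{\nu,s}$. Cook's estimate gives
\begin{align*}
\|u(0,t')\Phi-\Omega_-\Phi\|&\le\int_{-\infty}^{t'}\|V(t)\Phi\|\,dt,\\
\|u(0,t'')S\Phi-\Omega_+S\Phi\|&\le\int_{t''}^\infty\|V(t)S\Phi\|\,dt.
\end{align*}
Since $\Omega_+S=\Omega_-$, (\ref{one}) follows from~(\ref{Vw})
and~(\ref{loc}).
\end{proof}

\section{The Stochastic Equation at Finite Density}\label{s4}

Throughout this section $T$ and $\psi$ are admissible and $0\le t\le T$. For
small $\xi$ we have $T\le\xi^{-2}$ in both cases (a) and (b).

\subsection{Coherent Input and Output Channel}

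Let $\mathcal M$ be a Hilbert space with an orthonormal basis $e_\nu$ indexed
by the packets. It only carries labels, and $S$ acts trivially on it. The
noise space is $\Gamma(L^2(\mathbb R_+;\Ho\otimes\mathcal M))$. We write its
$n$-particle vectors as functions of $\mathbf s=(s_1<\dots<s_n)$ with values
in $(\Ho\otimes\mathcal M)^{\otimes n}$. In this picture
$N_t(S-1)=\sum_{s_i\le t}(S_i-1)$, and~(\ref{qsde}) reads
$U_t=1+\sum_{s_i\le t}(S_i-1)U_{s_i-}$. Its solution is the unitary operator
\begin{equation}\label{sol}
U_t=S_k\cdots S_2S_1,\qquad k=\#\{i:s_i\le t\}.
\end{equation}
Equation~(\ref{qsde}) is invariant under rescaling of time, so we keep the
microscopic time. The initial state of the noise is the coherent vector
$\Psi(F)$ with
\begin{equation}\label{F}
F(s)=\sqrt\xi\;1_{[0,T]}(s)\sum_\nu f_{\nu,s}\otimes e_\nu.
\end{equation}

Next we describe how the noise is read as a gas. The packets whose windows
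meet $[0,T]$ define
\[
K=\xi\sum_\nu\int_{-\tau_\nu}^{T+\tau_\nu}\pr{f_{\nu,s}}\,ds,\qquad
m=K(1-K)^{-1}.
\]
By Lemma~\ref{lres}, $K\le\xi L$, and hence $m\le n_\xi$. By~(\ref{alpha}),
\begin{equation}\label{trK}
\Tr K=\xi T\alpha_0+2\xi\alpha_1\lesssim\La^c\xi(1+T).
\end{equation}

Given $\mathbf s$, let $C_i$ be the interval of points of $\mathbb R$ that are
closer to $s_i$ than to any other $s_j$. Put
$\Theta_{\mathbf s}=\Theta(C_1)\otimes\dots\otimes\Theta(C_n)$. Let $\Sigma$
be $\sqrt{n!}$ times the projection onto the symmetric tensors in
$\tH^{\otimes n}$. Call a vector {\it localized in the $i$-th variable} if it
is fixed by $\Theta(C_i)$ acting in that variable. Then
\begin{equation}\label{sym}
\|\Sigma\Phi\|\le n^{j/2}\|\Phi\|\quad
\text{if $\Phi$ is localized in all but $j$ variables.}
\end{equation}
Indeed, the permutations of the $n-j$ localized variables send $\Phi$ to
mutually orthogonal vectors. Symmetrizing first in these variables gives
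$\|\Sigma\Phi\|^2\le\frac{n!}{(n-j)!}\|\Phi\|^2$, with equality for $j=0$. In
particular $B_{\mathbf s}=\Sigma\Theta_{\mathbf s}$ satisfies
$B_{\mathbf s}^*B_{\mathbf s}=\Theta_{\mathbf s}$.

\begin{definition}
For $Z\in\mathcal A$ put $Z'=\mathcal N_{n_\xi-m}(Z)$, extended to
$\HS\otimes\Gamma(\tH)$ by the identity on the negative energy modes. The
{\rm output channel} maps $Z$ to the operator $\mathcal J(Z)$ which acts
trivially on the labels and, at each $\mathbf s$, as the compression to
$\HS\otimes\Ho^{\otimes n}$ of
\[
B_{\mathbf s}^*Z'B_{\mathbf s}
+\langle\Psi(0),Z'\Psi(0)\rangle\otimes(1-\Theta_{\mathbf s}).
\]
\end{definition}
The map $\mathcal J$ is unital and completely positive, and it does not act on
the test particle: $\mathcal J(X\otimes1)=X\otimes1$. On states, it releases
the noise quanta as gas particles and adds the part of the gas which does not
meet the test particle. Neither $F$ nor $\mathcal J$ depends on $\psi$ or $t$.

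\subsection{Poisson Statistics of the Gas}

\begin{lemma}\label{lspect}
$|\varphi_t(Z)-\varphi_t^m(Z')|\lesssim\xi^2\|Z\|$.
\end{lemma}

\begin{proof}
Put $A=1-\xi L$ and $K'=\xi L-K\ge0$. Then
\begin{align*}
n_\xi-m&=A^{-1}-(A+K')^{-1}\\
&=A^{-1}\bigl[K'-K'(A+K')^{-1}K'\bigr]A^{-1}\le A^{-1}K'A^{-1}.
\end{align*}
The operator $K'$ is the sum of $\xi L'$ and the contribution of the packets
whose windows miss $[0,T]$. So Lemma~\ref{lres} and~(\ref{loc}) give
$\eta^2\le\xi(\xi^{10}+\sum_\nu\xi^{20})\le\xi^{10}$ in Lemma~\ref{ltd}.
By~(\ref{trK}), $\Tr m\lesssim\xi^{-2}$. Now apply~(\ref{spect}) with
$t\le\xi^{-2}$.
\end{proof}

Let $\mathbb P$ and $\mathbb E$ refer to the Poisson process on the set
$\{(\nu,s):-\tau_\nu\le s\le T+\tau_\nu\}$ with intensity
$\xi\|f_\nu\|^2ds$. Number its points $(\nu_i,s_i)$ in order of time, let
$J_i$ be their windows, and put
\[
\phi_i=f_{\nu_i,s_i}/\|f_{\nu_i}\|,\qquad
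\Phi_{\rm gas}=A^+(\phi_1)\cdots A^+(\phi_n)\Psi(0)
=\Sigma(\phi_1\otimes\dots\otimes\phi_n).
\]
Inserting the definition of $K$ into $\Gamma(K)$ in~(\ref{gauss}) gives the
exact formula
\begin{equation}\label{poisson}
\sigma_m=c_K\,\mathbb E\,\pr{\Phi_{\rm gas}},\qquad
c_K=\det(1-K)\,e^{\Tr K}.
\end{equation}
The vectors $\Phi_{\rm gas}$ are not normalized; their norms carry the Bose
statistics. Since $-x^2\le\log(1-x)+x\le0$ for $0\le x\le1/2$,
\begin{equation}\label{cK}
0\le1-c_K\le\Tr K^2\lesssim\La^c\xi^2(1+T).
\end{equation}

Call a configuration {\it good} if
\begin{itemize}
\item[(i)] no window contains $0$, $t$ or $T$;
\item[(ii)] $|s_i-s_j|>2\tau_{\nu_i}$ for all $i\ne j$;
\item[(iii)] $\|f_{\nu_i}\|\ge\xi$ for all $i$;
\item[(iv)] $n\le n_*:=\La^3(1+\xi T)$.
\end{itemize}

\begin{lemma}\label{lgood}
$\mathbb P(\text{not good})\lesssim\La^c\xi(1+\xi T)$.
\end{lemma}

\begin{proof}
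The mean number of points violating (i) is at most $6\xi\alpha_1$. If (i)
holds, all points lie in $[0,T]$, so for the other conditions we count only
such points. The mean number of ordered pairs violating (ii) is at most
$4\xi^2T\alpha_0\alpha_1$. The mean number of points violating (iii) is
$\lesssim\La^c\xi^3T$. By the exponential Chebyshev inequality, the
probability of more than $n_*$ points in $[0,T]$ is at most
$\exp(2\xi T\alpha_0-n_*)\le e^{-\La^3}$. It remains to use~(\ref{alpha}).
\end{proof}

\subsection{Successive Collisions and the Norm Estimate}

Put $\Xi_j=S_j\cdots S_1(\psi\otimes\phi_1\otimes\dots\otimes\phi_n)$, and let
$k$ be as in~(\ref{sol}).

\begin{lemma}\label{lmany}
For a good configuration,
\[
\|(1-\Theta_{\mathbf s})\Xi_k\|\lesssim\xi^7,\qquad
\|U(t)(\psi\otimes\Phi_{\rm gas})-B_{\mathbf s}\Xi_k\|\lesssim\xi.
\]
\end{lemma}

\begin{proof}
By (iv) and~(\ref{param}), $n\le2\xi^{-2}$. The operator $S$ conserves $H_0$,
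the packets have energy at most $\La$, and outgoing energies are nonnegative.
So each collision raises the energy of the test particle by at most $\La$. In
case (b), $E_*+n_*\La\le\lambda$ for small $\xi$, and in case (a),
$\mathcal H_\lambda=\HS$. Thus every $\Xi_j$ lies in
$\mathcal H_\lambda\otimes\Ho^{\otimes n}$.

We can therefore apply Lemma~\ref{lone} to the $i$-th particle, with the other
particles as the auxiliary space. By (iii), normalizing the packet costs at
most a factor $\xi^{-1}$. By (ii), $J_i\subset C_i$. An operator on the $i$-th
gas particle alone commutes with $S_l$ for $l\ne i$. Hence for all $i$ and $j$
\begin{equation}\label{Xi}
\|(1-\Theta_{\mathbf s})\Xi_j\|\le n\xi^9,\qquad
\|(w_s)_i\,\Theta_{\mathbf s}\Xi_j\|\le(n+1)\xi^9\quad(s\notin J_i).
\end{equation}
This proves the first claim.

Write $\phi_i=\Theta(C_i)\phi_i+(1-\Theta(C_i))\phi_i$ in $\Phi_{\rm gas}$ and
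expand the product. By~(\ref{sym}) and~(\ref{loc}),
\begin{equation}\label{start}
\|\psi\otimes\Phi_{\rm gas}-B_{\mathbf s}\Xi_0\|
\le(1+\sqrt n\,\xi^9)^n-1\lesssim\xi^6.
\end{equation}

Let $k\ge1$. By (i) and (ii) there are times $0=t_0<t_1<\dots<t_k=t$ such that
$[t_{j-1},t_j]$ contains $J_j$ and meets no other window. Let $U(t'',t')$ be
the propagator of $\sum_iV_i(s)$ on $\HS\otimes\tH^{\otimes n}$. It commutes
with $\Sigma$. Put $\Phi(s)=u_j(s,t_{j-1})\Theta_{\mathbf s}\Xi_{j-1}$, where
$u_j$ is the two-body propagator for the $j$-th particle. Duhamel's formula
gives
\[
\|U(t_j,t_{j-1})B_{\mathbf s}\Xi_{j-1}-\Sigma\Phi(t_j)\|
\le\sum_{i\ne j}\int_{t_{j-1}}^{t_j}\|\Sigma V_i(s)\Phi(s)\|\,ds.
\]
The vector $V_i(s)\Phi(s)$ is localized in all variables except $i$ and $j$.
Since $(w_s)_i$ commutes with $u_j$, its norm is at most $b(n+1)\xi^9$,
by~(\ref{Vw}) and~(\ref{Xi}). By~(\ref{sym}), the right side is
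$\lesssim(t_j-t_{j-1})n^3\xi^9$.

Next, $\Phi(t_j)-\Theta_{\mathbf s}\Xi_j$ is localized in all variables except
$j$. By~(\ref{one}) and~(\ref{Xi}) its norm is at most $(2n+2b)\xi^9$.
Using~(\ref{sym}) once more,
\[
\|U(t_j,t_{j-1})B_{\mathbf s}\Xi_{j-1}-B_{\mathbf s}\Xi_j\|
\lesssim\bigl((t_j-t_{j-1})n^3+n^{3/2}\bigr)\xi^9.
\]
The sum over $j$ is $\lesssim(1+T)n^3\xi^9\lesssim\xi$. If $k=0$, the same
Duhamel estimate on $[0,t]$, with $u_j$ replaced by $1$ and the sum taken over
all $i$, gives this bound. Adding~(\ref{start}) completes the proof.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thmain}
Assume (A1)--(A3) and let $0<\epsilon<1$. There are $C,\xi_0>0$ such that the
following holds for $\xi\le\xi_0$ and all admissible $T,\psi$. Let $U_t$ solve
$dU_t=dN_t(S-1)U_t$, and put $\Psi_t=U_t(\psi\otimes\Psi(F))$, with $F$ given
by~(\ref{F}). Then for all $0\le t\le T$ and all observables $Z\in\mathcal A$
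of the test particle and the gas,
\begin{equation}\label{main}
\bigl|\varphi_t(Z)-\langle\Psi_t,\mathcal J(Z)\Psi_t\rangle\bigr|
\le C\xi^{1-\epsilon}(1+\xi T)\,\|Z\|.
\end{equation}
The constants $C$ and $\xi_0$ depend on the interaction only through $w$ and
$b$.
\end{theorem}

\begin{proof}
Let $\|Z\|\le1$, so that $\|Z'\|\le1$. Write $x\approx y$ if
$|x-y|\lesssim\La^c\xi(1+\xi T)$. The contribution to~(\ref{poisson}) of the
configurations that are not good is a positive operator. Since
$\|A^+(\phi)\Phi\|\ge\|\phi\|\|\Phi\|$, we have $\|\Phi_{\rm gas}\|\ge1$. So
this contribution has trace
\[
1-c_K\,\mathbb E\bigl[1_{\rm good}\|\Phi_{\rm gas}\|^2\bigr]
\le1-c_K\,\mathbb P({\rm good})\approx0,
\]
by~(\ref{cK}) and Lemma~\ref{lgood}. With Lemmas~\ref{lspect}
and~\ref{lmany} we obtain
\begin{align*}
\varphi_t(Z)\approx\varphi_t^m(Z')
&\approx c_K\,\mathbb E\bigl[1_{\rm good}
\langle U(t)(\psi\otimes\Phi_{\rm gas}),
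Z'U(t)(\psi\otimes\Phi_{\rm gas})\rangle\bigr]\\
&\approx\mathbb E\bigl[1_{\rm good}
\langle B_{\mathbf s}\Xi_k,Z'B_{\mathbf s}\Xi_k\rangle\bigr].
\end{align*}

The $n$-particle component of $\Psi(F)$ is
$e^{-\xi T\alpha_0/2}F(s_1)\otimes\dots\otimes F(s_n)$, and the labels $e_\nu$
are orthonormal. By~(\ref{sol}), $\langle\Psi_t,\mathcal J(Z)\Psi_t\rangle$ is
therefore the expectation of $\langle\Xi_k,\mathcal J(Z)\Xi_k\rangle$ for the
Poisson process restricted to $0\le s\le T$. This random variable is bounded
by $1$. On a good configuration the restriction removes no point, and by
Lemma~\ref{lmany} the variable equals
$\langle B_{\mathbf s}\Xi_k,Z'B_{\mathbf s}\Xi_k\rangle+O(\xi^{14})$. Hence
$\varphi_t(Z)\approx\langle\Psi_t,\mathcal J(Z)\Psi_t\rangle$,
and~(\ref{param}) gives~(\ref{main}).
\end{proof}

\begin{remark}
The bound is uniform for $\|v\|\le b$. It therefore remains true when the
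interaction is tuned with $\xi$, for example so that the lifetime of a
resonance is comparable with the time between collisions.
\end{remark}

\subsection{The Linear Boltzmann Equation}

For each Bohr frequency $\omega$ put
\[
S_\omega(E)=\sum_{E_{n'}-E_n=\omega}P_{n'}S(E+E_n)P_n.
\]
Then $\sum_\omega S_\omega(E)^*S_\omega(E)=1$. For $f\in\Ho$ define, on the
trace class operators in $\HS$,
\[
\mathcal L_f(\rho)=\sum_\omega\int dE\;{\rm Tr}_{\mathcal K}
\bigl[S_\omega(E)(\rho\otimes\pr{f(E)})S_\omega(E)^*\bigr]-\|f\|^2\rho.
\]
The first term is $\|f\|^2$ times a quantum channel. The Boltzmann generator
is
\begin{equation}\label{gen}
\mathcal L_*=\sum_Y\mathcal L_{f_Y}.
\end{equation}
It does not depend on $\xi$ or on the choice of the packets.

Let us check that the series converges in norm. The two terms of
$\mathcal L_f$ have the Stinespring operators
$\psi\mapsto(S_\omega(E)\,\psi\otimes f(E))_{\omega,E}$ and
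$\psi\mapsto(\delta_{\omega,0}\,\psi\otimes f(E))_{\omega,E}$, both of norm
$\|f\|$. Their difference, applied to $\psi$, has squared norm
$\sum_n\|(S-1)(P_n\psi\otimes f)\|^2$. Also
$\|(S-1)\Phi\|=\|(\Omega_--\Omega_+)\Phi\|\le\int\|V(t)\Phi\|dt$. Therefore
\begin{equation}\label{Lf}
\|\mathcal L_f\|\le2\|f\|\min\Bigl\{\|f\|,\;b\int\|w_tf\|\,dt\Bigr\}.
\end{equation}
Split $f_Y$ smoothly into dyadic pieces $E\sim2^i$, $i\in\mathbb Z$.
By~(\ref{gam}) with $j\le2$, the $i$-th piece contributes
$\lesssim(1+\deg Y)^{-a}2^{i/4}(1+2^i)^{-1}$ to $\int\|w_tf_Y\|dt$, for any
$a$. Summing over $i$ gives
\begin{equation}\label{LY}
\|\mathcal L_{f_Y}\|\lesssim(1+\deg Y)^{-a}.
\end{equation}
So $\mathcal L_*$ is the bounded generator of a quantum dynamical semigroup.

Writing $S_\omega=\delta_{\omega,0}-2\pi iT_\omega$ and summing over $Y$
brings~(\ref{gen}) to the form found in Refs.~\cite{dumcke,p05}:
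\begin{multline*}
\mathcal L_*(\rho)=-i[H_{\rm eff},\rho]
+2\pi\sum_\omega\int dk\,dk'\,\delta(k'^2-k^2+\omega)L(k)\\
\times\Bigl[T_\omega(k',k)\rho T_\omega(k',k)^*
-\tfrac12\{T_\omega(k',k)^*T_\omega(k',k),\rho\}\Bigr],
\end{multline*}
where $H_{\rm eff}=\int dk\,L(k)\,{\rm Re}\,T_0(k,k)$.

This generator does not couple different Bohr frequencies. To obtain a rate we
assume that they are not too close:
\begin{itemize}
\item[(A4)] Distinct Bohr frequencies formed from levels $E_n\le E$ differ by
at least $C^{-1}(1+E)^{-\kappa}$.
\end{itemize}
This holds for every $N$-level system and for a particle in a cubic box.

\begin{theorem}\label{thB}
Assume (A1)--(A4) and let $0<\epsilon<1$. For small $\xi$ and all admissible
$t,\psi$,
\[
\bigl\|\rho(t)-e^{\xi t\mathcal L_*}\rho(0)\bigr\|_1
\le C\xi^{1-\epsilon}(1+\xi t).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thmain} with $T=t$ and $Z=X\otimes1$, we may replace $\rho(t)$
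by the reduced density matrix of $\Psi_t$. This is the Poisson average of the
ordered product of the channels
$\rho\mapsto{\rm Tr}_{\Ho}S(\rho\otimes\pr{\phi_i})S^*$, applied to $\rho(0)$.
For $\psi'\in\mathcal H_\lambda$,
\[
(S(\psi'\otimes\phi_i))(E)
=\sum_\omega S_\omega(E+\omega)\,\psi'\otimes\phi_i(E+\omega),
\]
and only levels below $\mu$ occur. The energy support of $\phi_i$ lies in an
interval of length $\La^{-1}\mu^{-\kappa}$. By (A4), for small $\xi$ the terms
with different $\omega$ have disjoint supports, so their cross terms vanish in
the partial trace. The phase $e^{is_iE}$ cancels in the remaining terms. On
states in $\mathcal H_\lambda$ the $i$-th channel is thus exactly
$1+\|f_{\nu_i}\|^{-2}\mathcal L_{f_{\nu_i}}$.

The state stays in $\mathcal H_\lambda$ if $n\le n_*$, and this fails with
probability at most $e^{-\La^3}$. Up to an error $2e^{-\La^3}$, the average is
therefore $e^{\xi t\mathcal L'}\rho(0)$, where
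$\mathcal L'=\sum_\nu\mathcal L_{f_\nu}$. Finally,
\[
\mathcal L_*-\mathcal L'
=\sum_{\deg Y\le\La}\mathcal L_{(1-\chi_*^2)^{1/2}f_Y}
+\sum_{\deg Y>\La}\mathcal L_{f_Y}
\]
has norm $\lesssim\La^{c-q}\le\xi^{11}$, by~(\ref{Lf}) and~(\ref{LY}). Both
semigroups are contractions, so they differ by $\lesssim\xi^{12}t\le\xi^{10}$.
\end{proof}

The power of $\xi$ is optimal up to $\epsilon$.

\begin{theorem}\label{thlow}
Assume (A1)--(A3), and suppose that
$g_\psi:=-\langle\psi,\mathcal L_*(\pr\psi)\psi\rangle>0$. Then there is
$t_0>0$, independent of $\xi$, such that for small $\xi$
\[
\bigl\|\rho(t_0)-e^{\xi t_0\mathcal L_*}\rho(0)\bigr\|_1
\ge\tfrac12g_\psi t_0\,\xi.
\]
\end{theorem}

\begin{proof}
By~(\ref{zeno}) in the Appendix,
$1-\langle\psi,\rho(t)\psi\rangle\le C_1\xi t^2$. For the semigroup the same
quantity equals $g_\psi\xi t+O(\xi^2t^2)$. Take $t_0=g_\psi/(4C_1)$.
\end{proof}

\begin{remark}
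The number $g_\psi$ is the sum of the variances of the Lindblad operators in
the state $\psi$. Unless $\mathcal L_*$ is purely Hamiltonian, it is positive
for some $\psi$ of bounded energy. Under (A4), the proof of Theorem~\ref{thB}
then shows that the exponent in~(\ref{main}) cannot exceed $1$ either. We do
not claim that the time scale $\xi^{-2}$ is optimal. It is the scale on which
overlapping collisions begin to occur, and the present method stops there.
\end{remark}

\section*{Appendix}

Here we prove Lemma~\ref{ltd} and the short time bound used in
Theorem~\ref{thlow}. Let $N$ be the number operator of the gas. The operators
$U(t)$ and $W(\zeta)$ preserve the domains of its powers, and on these domains
\begin{gather*}
W(\zeta)^*H_{\rm int}(t)W(\zeta)=H_{\rm int}(t)+R_\zeta(t),\\
R_\zeta(t)=A^+(V(t)\zeta)+A(V(t)\zeta)+\langle\zeta,V(t)\zeta\rangle.
\end{gather*}
Here $V(t)\zeta$ is regarded as an operator from $\HS$ to $\HS\otimes\Ho$, of
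norm at most $b\|w_t\zeta\|$. The usual bounds on creation and annihilation
operators give
\begin{multline}\label{R}
\|(R_\zeta(t)-R_{\zeta'}(t))\Phi\|\le b\|w_t(\zeta-\zeta')\|\\
\times\Bigl(2\|(N+1)^{1/2}\Phi\|+(\|w_t\zeta\|+\|w_t\zeta'\|)\|\Phi\|\Bigr).
\end{multline}

Put $\psi_\zeta(t)=W(\zeta)^*U(t)(\psi\otimes\Psi(\zeta))$. In this vector
$\frac d{dt}\langle N+1\rangle\le2b\|w_t\zeta\|\langle N+1\rangle^{1/2}$, so
\[
\|(N+1)^{1/2}\psi_\zeta(t)\|\le1+b\int_0^t\|w_s\zeta\|\,ds.
\]
By~(\ref{R}) and Duhamel's formula, $\zeta\mapsto\psi_\zeta(t)$ is therefore
Lipschitz on bounded sets for the seminorm
$(\int_0^t\|w_s\zeta\|^2ds)^{1/2}$.

Realize the Gaussian vectors on one probability space as
$\zeta_j=\sum_iz_im_j^{1/2}e_i$, where $e_i$ is an orthonormal basis of $\Ho$
and the $z_i$ are independent standard complex Gaussian variables. The
operators $m_j^{1/2}w_s^*$ converge strongly to $n_\xi^{1/2}w_s^*$, and
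\[
\|m_j^{1/2}w_s^*\|_2^2\le\|n_\xi^{1/2}w_s^*\|_2^2=\Tr wn_\xi w\lesssim\xi.
\]
Weak convergence together with this bound on the norms implies convergence in
the Hilbert--Schmidt norm. By dominated convergence,
$\mathbb E\int_0^t\|w_s(\zeta_j-\zeta_{j'})\|^2ds\to0$ as $j,j'\to\infty$. So
$\psi_{\zeta_j}(t)$ converges in probability. The same is true of
$\langle\zeta_j,g\rangle$ for each $g\in\Ho$. Hence
\[
\varphi_t^{m_j}(X\otimes W(g))=\mathbb E\Bigl[e^{2i\,{\rm Im}\langle\zeta_j,g\rangle}
\langle\psi_{\zeta_j}(t),(X\otimes W(g))\psi_{\zeta_j}(t)\rangle\Bigr]
\]
converges. For $g=0$ the convergence is uniform in $\|X\|\le1$, so $\rho(t)$
is a density matrix. Convergence on all of $\mathcal A$ follows by density.
Interlacing two sequences shows that the limit does not depend on the
sequence.

To prove~(\ref{spect}), take $m_j=m+m_j'$, with trace class $m_j'\ge0$
increasing to $n_\xi-m$. By~(\ref{gauss}),
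$\sigma_{m_j}=\mathbb E_{m_j'}W(\zeta)\sigma_mW(\zeta)^*$. Since $U(s)$
conserves $N$, Duhamel's formula and~(\ref{R}) with $\zeta'=0$ give, for a
unit vector $\Phi$,
\begin{equation}\label{comm}
\|[U(t),W(\zeta)]\Phi\|\le
b\int_0^t\bigl(2\|w_s\zeta\|\,\|(N+1)^{1/2}\Phi\|+\|w_s\zeta\|^2\bigr)ds.
\end{equation}
Average this over $\zeta$ and over the eigenvectors of
$\pr\psi\otimes\sigma_m$, using $\mathbb E_{m_j'}\|w_s\zeta\|^2\le\eta^2$ and
$\Tr\sigma_mN=\Tr m$. It follows that
$|\varphi_t^{m_j}(Z)-\varphi_t^m(\mathcal N_{m_j'}(Z))|$ is bounded by the
right side of~(\ref{spect}). Letting $j\to\infty$ proves Lemma~\ref{ltd}.

Finally, take $\Phi=\psi\otimes\Psi(0)$ in~(\ref{comm}). Since $U(t)\Phi=\Phi$,
the left side equals $\|\psi_\zeta(t)-\Phi\|$. For a complex Gaussian vector,
$\mathbb E\|w_s\zeta_j\|^4\le2(\mathbb E\|w_s\zeta_j\|^2)^2\lesssim\xi^2$.
Therefore
\begin{equation}\label{zeno}
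1-\langle\psi,\rho(t)\psi\rangle
\le\lim_j\mathbb E\|\psi_{\zeta_j}(t)-\Phi\|^2\le C_1\xi t^2.
\end{equation}

\end{document}
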